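\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ric}{Ric}
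\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}

\begin{document}

\title[Quadrics and the curvature operator of the second kind]{Complex quadrics and the curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in large dimensions, the closed K\"ahler manifolds whose curvature operator of the second kind is $\alpha$-positive, for $\alpha$ asymptotically up to the value at which $\CP^{m-1}\times\CP^1$ appears. For every $\eps>0$ and all large $m$, a closed $m$-dimensional K\"ahler manifold with $\left(\frac32m^2+(1-\eps)m\right)$-positive curvature operator of the second kind is biholomorphic to $\CP^m$ or to the smooth quadric. Both occur, and the coefficient of $m$ cannot be raised above $1$. The proof applies Chern--Weil theory, the Bochner technique and Morse theory to the variety of minimal rational curves through a point.
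\end{abstract}

\maketitle

\section{Introduction}

The curvature tensor of a Riemannian manifold acts on symmetric two-tensors by $\vp_{ij}\mapsto\sum_{k,l}R_{iklj}\vp_{kl}$. The compression $\mathring R$ of this action to traceless tensors is \emph{the curvature operator of the second kind}. If $\lambda_1\le\lambda_2\le\cdots$ are its eigenvalues, one calls $\mathring R$ \emph{$\alpha$-positive} when
\begin{equation*}
\lambda_1+\cdots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lfloor\alpha\rfloor+1}>0
\end{equation*}
at every point. The condition weakens as $\alpha$ grows. Nishikawa \cite{Nishikawa86} conjectured that closed manifolds with $\mathring R>0$ are diffeomorphic to spherical space forms. This was proved by Cao, Gursky, and Tran \cite{CGT23}, and weaker hypotheses were then studied by Li \cite{Li24} and by Nienhaus, Petersen, and Wink \cite{NPW23}, among others.

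On a K\"ahler manifold of complex dimension $m$, the relevant values of $\alpha$ lie just above $\frac32(m^2-1)$. Put
\begin{equation*}
\alpha_m=\frac32(m^2-1)+1+\frac1m,\qquad \beta_m=\frac32(m^2-1)+m-\frac1m .
\end{equation*}

\begin{theorem}[Li \cite{Li23}]\label{thm Li}
Let $M$ be a closed K\"ahler manifold of complex dimension $m\ge2$.
\begin{enumerate}
\item If $\mathring R$ is $\frac32(m^2-1)$-nonnegative, then $M$ has constant holomorphic sectional curvature.
\item If $\mathring R$ is $\alpha_m$-positive, then $M$ is biholomorphic to $\CP^m$.
\item If $\mathring R$ is $\beta_m$-positive, then $M$ has positive orthogonal Ricci curvature, and is simply connected and projective.
\end{enumerate}
\end{theorem}

The product $\CP^{m-1}\times\CP^1$ carries a metric with $\alpha$-positive $\mathring R$ for every $\alpha>\beta_m$. Li asked for the largest number $C_m$ that can replace $\alpha_m$ in part (2), and this product gives $C_m\le\beta_m$. Behind his question lies the problem of finding all the manifolds that occur between $\alpha_m$ and $\beta_m$. For $m=3$, he deduced from the work of Ni, Wang, and Zheng \cite{NWZ21} that the only candidates are $\CP^3$ and the quadric. That argument uses the classification of threefolds with positive orthogonal Ricci curvature, and it has no counterpart in large dimensions.

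Our main result solves this problem in large dimensions, on all of the interval except a part of relative length $\eps$. We write $\Q^m$ for the smooth quadric in $\CP^{m+1}$. Manifolds are assumed connected.

\begin{theorem}\label{thm main}
For every $\eps>0$ there is an $m_0$ with the following property. A closed K\"ahler manifold of complex dimension $m\ge m_0$ with $\left(\frac32m^2+(1-\eps)m\right)$-positive curvature operator of the second kind is biholomorphic to $\CP^m$ or to $\Q^m$.
\end{theorem}

Since $\beta_m=\frac32m^2+m+O(1)$, the coefficient $1-\eps$ cannot be replaced by any number greater than $1$. The quadric does occur: its symmetric metric has $\alpha$-positive $\mathring R$ for all $\alpha>\frac32(m^2-1)+\frac{m+1}2$. So there are exactly two complex manifolds in this range, and we can tell where the second one enters.

\begin{corollary}\label{cor}
Fix $b\in(0,1)$ with $b\neq\frac12$, and let $m$ be large. The closed complex $m$-manifolds that admit a K\"ahler metric with $\left(\frac32m^2+bm\right)$-positive curvature operator of the second kind are
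\begin{enumerate}
\item $\CP^m$ alone, if $b<\frac12$;
\item $\CP^m$ and $\Q^m$, if $b>\frac12$.
\end{enumerate}
\end{corollary}

Several curvature conditions are known to single out $\CP^m$. These include positive bisectional curvature \cite{Mori79, SY80}, positive orthogonal bisectional curvature \cite{Chen07, GZ10}, and a condition on the Calabi curvature operator \cite{EHLNPSW}. Broder, Nienhaus, Petersen, Stanfield, and Wink \cite{BNPSW} showed that $\frac m2$-positivity of the Calabi operator gives the rational cohomology of $\CP^m$, with the symmetric quadric as a borderline case. In Theorem \ref{thm main}, by contrast, an open set of metrics on the quadric is allowed. The closest result of this kind is the theorem of Cho and Sato \cite{CS95}: if $\Lambda^2TM$ is ample, then $M$ is $\CP^m$ or $\Q^m$. Our hypothesis gives no such positivity, because it allows a form $R(u,\bar u,\cdot,\cdot)$ to have a number of negative eigenvalues proportional to $m$.

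Most of the proof uses only the following pointwise pinching of the Calabi operator $\cC$ (defined in Section 2) in the trace norm $\|\cdot\|_1$.

\begin{theorem}\label{thm Calabi}
For every $\eps>0$ there is an $m_0$ with the following property. Let $M$ be a closed K\"ahler manifold of complex dimension $m\ge m_0$ with $h^{1,1}=h^{2,2}=1$. If there is a continuous function $t>0$ such that
\begin{equation*}
\|\cC-t\id\|_1\le(1-\eps)\,m\,t ,
\end{equation*}
then $M$ is biholomorphic to $\CP^m$ or to $\Q^m$.
\end{theorem}

We do not reach the exact value $\beta_m$, and we make no attempt to compute $m_0$. The following question therefore remains open.

\begin{question}
Does the conclusion of Theorem \ref{thm main} hold for $\beta_m$-positive $\mathring R$ in every dimension?
\end{question}

We now describe the proof. Write $m+1-q$ for the anticanonical degree of a minimal rational curve; the goal is $q\le1$. Integrating the curvature along one curve gives only $q\le(1-\eps)m$. We gain a factor of order $m$ by integrating instead over the cone swept out by all minimal curves through a point. This is combined with a bound on $\ch_2(M)$ and with the formula of de Jong--Starr \cite{dJS07} and Araujo--Castravet \cite{AC12} for the canonical class of the variety $Y$ that parametrizes these curves. The outcome is that $Y$ is a Fano manifold of coindex at most three, so it belongs to a short list.

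If $Y$ has coindex two or three, its equations produce nonzero cohomology classes with values in Schur functors of $TM$, and a Bochner formula on $Y$ rules these classes out. Otherwise $Y$ is a projective space or a quadric. A Morse-theoretic Lefschetz argument in the style of Frankel \cite{Frankel61}, Schoen--Wolfson \cite{SW98}, and Wilking \cite{Wilking03} then shows that $M$ has Fano index at least $m$.

Section 2 fixes conventions and recalls what we need about $\mathring R$ and about rational curves. Section 3 turns $\alpha$-positivity into a pinching condition. Section 4 deals with Hodge numbers and Chern classes, and Section 5 bounds the coindex of $Y$. The two cases are treated in Sections 6 and 7, and the results stated above are proved at the end of Section 7.

\section{Preliminaries}

\subsection{Notation and Conventions}
Let $V=T^{1,0}_xM$ and let $Z_1,\dots,Z_m$ be a unitary basis with dual basis $\theta^1,\dots,\theta^m$.
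\begin{itemize}
\item If $Z_i=\frac1{\sqrt2}(e_i-\sqrt{-1}Je_i)$, then $R_{i\bar ij\bar j}=R(e_i,Je_i,e_j,Je_j)$ is the bisectional curvature. The Ricci tensor is $\Ric_{i\bar j}=\sum_kR_{i\bar jk\bar k}$.
\item $S^2V$ has the norm $|h|^2=\sum|h^{ik}|^2$. For $u\perp w$ we write $u\cdot w=\frac1{\sqrt2}(u\otimes w+w\otimes u)$.
\item For a Hermitian operator $A$, we write $A=A_+-A_-$ with $A_\pm\ge0$ and $A_+A_-=0$, and we set $\|A\|_1=\tr A_++\tr A_-$. The trace of the compression of $A$ to a subspace $W$ is $\tr_WA$. Thus $|\tr_WA|\le\|A\|_1$.
\item A number $\eps\in(0,1)$ is fixed. Constants in $O(\cdot)$ depend only on $\eps$, and $m$ is always assumed large in terms of $\eps$.
\end{itemize}

We shall use the following standard inequality. Let $s\not\equiv0$ be a holomorphic section of a Hermitian bundle with curvature $\Theta$ over a closed complex $n$-manifold, and let $\omega'\ge0$ be a closed $(1,1)$-form. Then
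\begin{equation}\label{eq section}
\int\frac{\langle\sqrt{-1}\,\Theta s,s\rangle}{|s|^2}\wedge(\omega')^{n-1}\ge0 .
\end{equation}
To see this, integrate $\sqrt{-1}\partial\bar\partial\log(|s|^2+\eta)\ge-\langle\sqrt{-1}\Theta s,s\rangle/(|s|^2+\eta)$ against $(\omega')^{n-1}$ and let $\eta\to0$.

\subsection{The Curvature Operator of the Second Kind}
The \emph{Calabi operator} $\cC$ on $S^2V$, and the quadratic form $\cK$ on Hermitian matrices, are given by
\begin{equation*}
\langle\cC h,h\rangle=\sum R_{i\bar jk\bar l}\,h^{ik}\overline{h^{jl}},\qquad
\cK(A,A)=\sum R_{i\bar jk\bar l}\,A^{i\bar j}A^{k\bar l}.
\end{equation*}
Let $\cK_0$ be the restriction of $\cK$ to traceless matrices. The traceless real symmetric two-tensors split into the $J$-anti-invariant and the $J$-invariant ones. The form $\mathring R$ respects this splitting, and it equals $\cC$ on the first summand and $-\cK_0$ on the second (see \cite{CV60}, \cite{BK78}, and \cite[Section 4]{Li23}). Hence \emph{the eigenvalues of $\mathring R$ are those of $\cC$, each counted twice, together with the $m^2-1$ eigenvalues of $-\cK_0$}.

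If $U$ is spanned by $Z_1,\dots,Z_d$, then
\begin{equation}\label{eq traces}
\tr_{S^2U}\cC=\sum_{i,j\le d}R_{i\bar ij\bar j}=\tr_{\operatorname{Herm}(U)}\cK,
\qquad
\tr_{U\cdot U^\perp}\cC=2\sum_{i\le d<j}R_{i\bar ij\bar j}.
\end{equation}
In particular, $\tr\cK_0=\frac{m-1}m\tr\cC$. If $h_\gamma$ is a unitary eigenbasis of $\cC$ with eigenvalues $\sigma_\gamma$, then
\begin{equation}\label{eq spectral}
R_{i\bar jk\bar l}=\sum_\gamma\sigma_\gamma\,\overline{h_\gamma^{ik}}\,h_\gamma^{jl}.
\end{equation}
The operator $\cC=\id$ corresponds to $R_{i\bar jk\bar l}=\frac12(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})$.

\subsection{Minimal Rational Curves}
Let $M$ be a Fano manifold. Fix a dominating family of rational curves of least anticanonical degree and a general point $x\in M$. Let $Y$ be an irreducible component of the normalized space of members of the family through $x$. The facts below can be found in \cite[Chapters II and IV]{Kollar96}, \cite{Kebekus02}, \cite{HM04}, and \cite[Proposition 1.3]{AC12}.

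\begin{enumerate}
\item[(R1)] $Y$ is a projective manifold of some dimension $p$, and the curves have anticanonical degree $p+2$. There are a $\CP^1$-bundle $\pi:\cU\to Y$, a section $\Sigma_0$, and an evaluation map $\ev:\cU\to M$ with $\ev(\Sigma_0)=\{x\}$. For each fiber $f:(\CP^1,0)\to(M,x)$, the bundle $f^*TM$ is globally generated, and
\begin{equation*}
T_{[f]}Y=H^0(f^*TM(-0))/H^0(T\CP^1(-0)).
\end{equation*}
\item[(R2)] For general $f$, one has $f^*TM=\cO(2)\oplus\cO(1)^p\oplus\cO^q$ with $q=m-1-p$. Such an $f$ is an immersion, and $\ev$ is an immersion on a dense open set.
\item[(R3)] Every $f$ is immersed at $0$. The tangent map $\tau:Y\to\mathbb P(T_xM)$ is finite and birational onto its image. The ample line bundle $L=\tau^*\cO(1)$ is the conormal bundle of $\Sigma_0$.
\item[(R4)] $c_1(Y)=\pi_*\ev^*\ch_2(M)+\frac p2L$ in $H^2(Y,\R)$.
\end{enumerate}

Put $H=\Sigma_0+\pi^*L$. Then $H$ has degree one on the fibers of $\pi$, and every class in $H^2(\cU,\R)$ that vanishes on $\Sigma_0$ is a multiple of $H$. Moreover,
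\begin{equation}\label{eq H}
H\cdot\Sigma_0=0,\qquad H^2=H\cdot\pi^*L,\qquad c_1(\cU)=2\Sigma_0+\pi^*L+\pi^*c_1(Y).
\end{equation}

We also need the classification of Fano manifolds of small coindex, in the following form.

\begin{theorem}[Kobayashi--Ochiai \cite{KO73}, Fujita \cite{Fujita90}, Mukai \cite{Mukai89}]\label{thm coindex}
Let $Y$ be a projective manifold of dimension $p\ge11$ with $-K_Y=(p+1-c)L$ for an ample line bundle $L$.
\begin{enumerate}
\item If $c=0$, then $(Y,L)=(\CP^p,\cO(1))$. If $c=1$, then $(Y,L)=(\Q^p,\cO(1))$.
\item Suppose that $c\in\{2,3\}$, and that $|L|$ defines a morphism which is birational onto its image. Then $|L|$ embeds $Y$ as a complete intersection of type $(3)$, $(2,2)$, $(4)$, $(2,3)$, or $(2,2,2)$.
\end{enumerate}
\end{theorem}

\section{Pinching}

\begin{definition}
A K\"ahler curvature tensor is \emph{$\eps$-pinched} if
\begin{equation*}
\cC=t(\id+D)\quad\text{with } t>0 \text{ and } \|D\|_1\le(1-\eps)m .
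\end{equation*}
It is \emph{strongly $\eps$-pinched} if even $\|D\|_1+\nu\le(1-\eps)m$, where $\nu=\tr(\id+t^{-1}\cK_0)_-$. On a manifold, we require this at each point, with $t$ continuous.
\end{definition}

\begin{lemma}\label{lemma pinching}
Let $\alpha=\frac32(m^2-1)+y$ with $0\le y\le m$. Then $\mathring R$ is $\alpha$-positive if and only if, for some $t>0$,
\begin{equation}\label{eq pinching}
\frac{m+1}m\tr D_-+\frac{m-1}m\tr D_++\nu<y .
\end{equation}
In that case one can take $t=\lambda_{\lfloor\alpha\rfloor+1}$. In particular, $\left(\frac32m^2+(1-2\eps)m\right)$-positivity implies strong $\eps$-pinching when $\eps<\frac12$.
\end{lemma}

\begin{proof}
For every real $t$,
\begin{equation*}
\lambda_1+\cdots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lfloor\alpha\rfloor+1}\ge\alpha t-\sum_i(t-\lambda_i)_+ ,
\end{equation*}
with equality at $t=\lambda_{\lfloor\alpha\rfloor+1}$. The right side can be positive only if $t>0$. For $t>0$, the description of the spectrum in Section 2.2 gives
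\begin{align*}
\frac1t\sum_i(t-\lambda_i)_+&=2\tr D_-+\tr(\id+t^{-1}\cK_0)+\nu\\
&=2\tr D_-+(m^2-1)+\frac{m-1}m\left(\frac{m(m+1)}2+\tr D\right)+\nu .
\end{align*}
This is $\frac32(m^2-1)$ plus the left side of \eqref{eq pinching}. The last assertion follows because \eqref{eq pinching} implies $\|D\|_1+\nu<\frac m{m-1}y$.
\end{proof}

Suppose that $R$ is $\eps$-pinched and that $v_1,v_2,\dots$ are orthogonal vectors of length at most one. Applying \eqref{eq spectral} to $D$, we obtain an identity of Hermitian operators on $V$:
\begin{equation}\label{eq partial trace}
\sum_kR(v_k,\bar v_k)=t\Big(\frac12\sum_k|v_k|^2\id+\frac12\sum_kv_kv_k^*+A\Big),\qquad\|A\|_1\le\|D\|_1 .
\end{equation}
Indeed, each unit eigenvector of $D$ contributes its eigenvalue times a nonnegative operator of trace at most one. In particular,
\begin{equation}\label{eq Ricci}
\Ric=t\Big(\frac{m+1}2\id+A\Big),\qquad\|A\|_1\le m .
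\end{equation}

The next lemma is the only place where $\nu$ is used.

\begin{lemma}\label{lemma subspace}
If $R$ is $\eps$-pinched and $U\subset V$ has dimension $d$, then $\tr_{S^2U}D\ge-\nu-O(d^2)$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $U$. Complete $P/\sqrt d$ to an orthonormal basis of $\operatorname{Herm}(U)$; the other members are traceless. Now replace $P/\sqrt d$ by its traceless part $(P-\frac dm\id)/\sqrt d$. By \eqref{eq Ricci}, $\cK(P,\id)=O(dm)t$ and $\cK(\id,\id)=O(m^2)t$, so the value of $\cK$ changes by $O(d)t$. The new system consists of $d^2$ orthogonal traceless matrices of norm at most one, so the sum of $\cK$ over it is at least $-(d^2+\nu)t$. The claim follows from \eqref{eq traces}.
\end{proof}

\section{Hodge Numbers and Chern Classes}

We first verify the cohomological hypothesis of Theorem \ref{thm Calabi}.

\begin{proposition}\label{prop Hodge}
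A closed strongly $\eps$-pinched K\"ahler manifold has $h^{1,1}=h^{2,2}=1$.
\end{proposition}

\begin{proof}
For a matrix $h$, define an operator on forms by
\begin{equation*}
T_h=\sum_{a,b}\overline{h^{ab}}\;\theta^a\wedge\iota_{\bar Z_b}.
\end{equation*}
By \eqref{eq spectral}, the curvature term in the Weitzenb\"ock formula for the $\bar\partial$-Laplacian is $\sum_\gamma\sigma_\gamma|T_{h_\gamma}\vp|^2$. This expression through the Calabi operator is from \cite{OT80} and \cite{BNPSW}. By the Lefschetz decomposition, it suffices to show that the term is positive when $\vp$ is a primitive $(r,r)$-form of norm one and $r\in\{1,2\}$.

Define $B\ge0$ on $S^2V$ by $\langle Bh,h\rangle=|T_h\vp|^2$. The curvature term is then $t(\tr B+\tr DB)$. Since $\vp$ is primitive, the canonical anticommutation relations give $\tr B=\frac r2(m+1-r)$.

We estimate $B$ with two inequalities, valid for every matrix $h$:
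\begin{equation}\label{eq two bounds}
|T_h\vp|^2\le r|h|^2,\qquad |T_h\vp|^2\le(r+1)\sum_a|\iota_{\overline{h_a}}\vp|^2,\quad\text{where } h_a=\sum_bh^{ab}Z_b .
\end{equation}
The first follows from the singular value decomposition of $h$, the Cauchy--Schwarz inequality, and $\sum_b|\iota_{\bar Z_b}\vp|^2=r$. The second is dual to the identity $\sum_a|\iota_{Z_a}\chi|^2=(r+1)|\chi|^2$ for forms $\chi$ of holomorphic degree $r+1$.

Let $\eta=(\eps/32)^2$. The Hermitian form $v\mapsto|\iota_{\bar v}\vp|^2$ has trace $r$. Let $U$ be the span of its eigenvectors with eigenvalue at least $\eta$, so that $\dim U\le2/\eta$. Let $\Pi$ be the projection onto $S^2U$. Split $h\in S^2V$ as $h'+h''$, according to whether the second index lies in $U$ or in $U^\perp$. As $h$ is symmetric,
\begin{equation*}
|h'|^2\le\tfrac12(|h|^2+|\Pi h|^2).
\end{equation*}
Apply the first bound of \eqref{eq two bounds} to $h'$ and the second to $h''$. This gives $|T_h\vp|\le\sqrt r\,|h'|+\sqrt{3\eta}\,|h|$, and therefore
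\begin{equation*}
0\le B\le\frac r2(\id+\Pi)+8\sqrt\eta\,\id .
\end{equation*}
So $B-\frac r2\Pi$ has operator norm at most $\frac r2+\frac\eps4$. By Lemma \ref{lemma subspace},
\begin{equation*}
\tr DB\ge-\Big(\frac r2+\frac\eps4\Big)\|D\|_1-\frac r2\nu-O(1).
\end{equation*}
Hence $\tr B+\tr DB\ge\frac r2\eps m-\frac\eps4m-O(1)>0$.
\end{proof}

\emph{From now until the end of the proof of Theorem \ref{thm Calabi}, $(M,\omega)$ is a closed $\eps$-pinched K\"ahler manifold with $h^{1,1}=h^{2,2}=1$.} The scalar curvature $2\tr\cC$ is positive, so $c_1(M)$ is a positive multiple of $[\omega]$. Thus $M$ is Fano and simply connected, and $H^2(M,\Z)=\operatorname{Pic}(M)\cong\Z$. Since $h^{2,2}=1$, we can define a number $\delta$ by
\begin{equation}\label{eq delta}
2\ch_2(M)=\frac1{m+1}\Big(1-\frac\delta{m+1}\Big)c_1(M)^2 .
\end{equation}

\begin{proposition}\label{prop Chern}
$\delta\le4(1-\eps)^2+O(1/m)$. In particular, $\delta\le4-\eps$.
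\end{proposition}

\begin{proof}
Put $s=\tr\cC=\tr\Ric$. Up to a common positive factor, the Chern--Weil integrands of $c_1^2\cdot\omega^{m-2}$ and $2\ch_2\cdot\omega^{m-2}$ are $s^2-|\Ric|^2$ and $|\Ric|^2-|\cC|^2$. Hence
\begin{equation*}
\frac\delta{m+1}\int_M\big(s^2-|\Ric|^2\big)=\int_M\big(s^2-(m+2)|\Ric|^2+(m+1)|\cC|^2\big).
\end{equation*}
Since $|\Ric|^2\ge s^2/m$, the integrand on the right is at most
\begin{equation*}
(m+1)\Big(|\cC|^2-\frac{2s^2}{m(m+1)}\Big)\le(m+1)t^2|D|^2\le(m+1)(1-\eps)^2m^2t^2 .
\end{equation*}
Here the term in parentheses is the squared norm of the traceless part of $\cC$. By \eqref{eq Ricci}, $s^2-|\Ric|^2=\frac14m^4t^2(1+O(1/m))$. The result follows.
\end{proof}

\section{The Coindex}

We use the notation of Section 2.3. The goal of this section is the following.

\begin{proposition}\label{prop coindex}
There is an integer $c$ with $q\le c\le3$ such that $-K_Y=(p+1-c)L$.
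\end{proposition}

We begin with a rough bound, obtained from a single curve.

\begin{lemma}\label{lemma one curve}
$q\le(1-\eps)m$, and so $p\ge\eps m-1$.
\end{lemma}

\begin{proof}
Suppose $q>0$, and let $f$ be as in (R2). Let $u$ be the unit tangent vector of $f$. Let $W$ be the orthogonal complement of $\cO(2)\oplus\cO(1)^p$ in $f^*TM$; then $u\perp W$. The quotient $f^*TM\to\cO^q$ defines a nowhere vanishing section of $\Lambda^qf^*T^*M$. By \eqref{eq section},
\begin{equation*}
0\ge\int_{\CP^1}\tr_WR(u,\bar u)\,f^*\omega=\int_{\CP^1}\frac t2\big(q+\tr_{u\cdot W}D\big)f^*\omega .
\end{equation*}
Hence $q\le\max\|D\|_1$.
\end{proof}

Put $\vartheta=\frac{p+2}{m+1}=1-\frac q{m+1}$. Then $\vartheta\ge\eps$. We have $\ev^*c_1(M)=(p+2)H$ and $\pi_*H^2=L$. So (R4) and \eqref{eq delta} show that $c_1(Y)=(p+1-c)L$ in real cohomology, where the real number $c$ is given by
\begin{equation}\label{eq c}
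2c=\vartheta q+\vartheta^2\delta .
\end{equation}
The next lemma bounds $c$ from below. Its leading term is $\vartheta q$, twice as large as the corresponding term in \eqref{eq c}. This discrepancy is what forces $q$ to be bounded.

\begin{lemma}\label{lemma cone}
$c\ge\vartheta q-(1-\eps)-O\big(\frac{q+1}m\big)$.
\end{lemma}

\begin{proof}
On the dense open set where $\ev$ is an immersion, let $U$ be the image of its differential. Then $\dim U=p+1$ and $\dim U^\perp=q$. Set
\begin{equation*}
a=t^{-1}\tr_{S^2U}\cC,\qquad b=\tfrac12t^{-1}\tr_{U\cdot U^\perp}\cC .
\end{equation*}
By \eqref{eq traces}, $\tr_U\Ric=t(a+b)$. Let $d\mu$ be the measure $t\,\ev^*\omega^{p+1}/(2\pi(p+1))$ on $\cU$. Then
\begin{equation*}
\ev^*c_1(M)\cdot[\ev^*\omega]^p=\int_\cU(a+b)\,d\mu .
\end{equation*}
Apply \eqref{eq section} to the section $\Lambda^{p+1}d(\ev)$ of $K_\cU\otimes\Lambda^{p+1}\ev^*TM$, with $\omega'=\ev^*\omega$. This gives
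\begin{equation*}
c_1(\cU)\cdot[\ev^*\omega]^p\le\int_\cU a\,d\mu .
\end{equation*}
The class $[\ev^*\omega]$ is a positive multiple of $H$. By \eqref{eq H},
\begin{equation*}
\ev^*c_1(M)\cdot H^p=(p+2)L^p,\qquad c_1(\cU)\cdot H^p=(p+2-c)L^p .
\end{equation*}
Therefore
\begin{equation*}
\frac c{p+2}\ge\frac{\int b\,d\mu}{\int(a+b)\,d\mu}.
\end{equation*}

By \eqref{eq Ricci} and Lemma \ref{lemma one curve}, $a+b=\frac12(p+1)(m+1)(1+O(1/m))$. Also $|2b-(p+1)q|\le(1-\eps)m$. Hence, pointwise,
\begin{equation*}
(p+2)\frac b{a+b}\ge\vartheta\Big(q-\frac{(1-\eps)m}{p+1}\Big)-O\Big(\frac{q+1}m\Big).
\end{equation*}
Finally, $\vartheta m/(p+1)=1+O(1/m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop coindex}]
By \eqref{eq c} and Proposition \ref{prop Chern}, $2c\le\vartheta q+4-\eps$. Together with Lemma \ref{lemma cone}, this gives $\vartheta q=O(1)$. Hence $q=O(1)$ and $\vartheta=1-O(1/m)$. The same two inequalities now give, for large $m$,
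\begin{equation}\label{eq two sides}
c>q-1,\qquad 2c<q+4 .
\end{equation}

In particular $c=O(1)$, so $Y$ is Fano and $p+1-c>\frac{p+1}2$. By Mori's theorem \cite{Mori79}, $Y$ contains a rational curve of anticanonical degree at most $p+1$. Such a curve has $L$-degree one, so $c$ is an integer. Since $\operatorname{Pic}(Y)=H^2(Y,\Z)$ is torsion free, $-K_Y=(p+1-c)L$. Now \eqref{eq two sides} reads $q\le c$ and $2c\le q+3$, and these imply $c\le3$.
\end{proof}

We close this section by mapping $Y$ itself into $M$. Because $H^1(Y,L)=0$, the trivializing section of $\cO(H)|_{\Sigma_0}$ extends to $\cU$. The zero set of the extension is a section $\Sigma_\infty\sim H$ of $\pi$, disjoint from $\Sigma_0$. Define
\begin{equation*}
\phi=\ev|_{\Sigma_\infty}:Y\to M,\qquad F=\phi^*TM .
\end{equation*}
Then $\det F=L^{p+2}$.

\begin{lemma}\label{lemma rank}
At every point of $Y$, one has $\dim\ker d\phi\le\dim\ker d\tau\le3$. If $c\le1$, then $\phi$ is an immersion.
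\end{lemma}

\begin{proof}
Parametrize a fiber $f$ so that $0$ and $\infty$ lie on $\Sigma_0$ and $\Sigma_\infty$. A tangent vector to $Y$ at $[f]$ then determines a section $\xi\in H^0(f^*TM(-0))$ modulo $df(z\partial_z)$, and $d\phi$ sends it to $\xi(\infty)$. Hence
\begin{equation*}
\dim\ker d\phi\le h^0(f^*TM(-2))-1 .
\end{equation*}
The map $d\tau$ sends the same vector to $\xi'(0)$ modulo $f'(0)$. So $\ker d\tau$ is $H^0(f^*TM(-2\cdot0))/H^0(T\CP^1(-2\cdot0))$, and its dimension is exactly $h^0(f^*TM(-2))-1$.

By (R3) and Theorem \ref{thm coindex}, $|L|$ embeds $Y$ in some $\CP^N$ with $N-p\le3$. The map $\tau$ is given by a subspace of $H^0(L)$ without base points. This subspace has dimension at least $p+1$, so $\dim\ker d\tau\le N-p$. If $c\le1$, the subspace is all of $H^0(L)$: otherwise $Y$ would be a quadric and $\tau$ would have degree two. So in this case $\tau$ is an embedding.
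\end{proof}

\section{Complete Intersections}

In this section we exclude coindex two and three.

\begin{proposition}\label{prop exclusion}
$c\le1$.
\end{proposition}

Suppose that $c\in\{2,3\}$. Then $Y\subset\CP^N$ is one of the complete intersections in Theorem \ref{thm coindex}, with equations of degrees $d_i$. Let $d=\max d_i$. Put $k=2$ if $d=2$, and $k=1$ if $d\ge3$. In every case,
\begin{equation}\label{eq kd}
\text{at least $k$ equations have degree $d$,}\qquad k(d-1)\ge2 .
\end{equation}
Let $a=\lceil5/\eps\rceil$ and $n=ka$. Let $\Sch_\lambda$ be the Schur functor of the partition $\lambda=(k,\dots,k)$ with $a$ parts, and set
\begin{equation*}
\cE=\Sch_\lambda F\otimes L^{-dn}.
\end{equation*}
The next two lemmas contradict each other, and this proves Proposition \ref{prop exclusion}.

\begin{lemma}\label{lemma nonvanishing}
$H^n(Y,\cE)\neq0$.
\end{lemma}

\begin{proof}
We work in the bounded derived category of coherent sheaves on $Y$. Say that an object has \emph{weight at most $w$} if it is a finite iterated extension of objects $L^j[s]$ with $j\le w$ and $|s|\le2$. Recall that the cone of a composite is an extension of the cones of its factors. Let $W$ be a vector space whose dimension is the number of equations of degree $d$. We first construct a morphism
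\begin{equation*}
\beta:W\otimes L^d[-1]\to F
\end{equation*}
whose cone has weight at most $d-1$.

The normal bundle sequence gives a morphism $\bigoplus L^{d_i}[-1]\to TY$ with cone $T\CP^N|_Y$. By the Euler sequence, this cone has weight at most $1$. Restricting to the summands of degree $d$, we obtain $\beta_0:W\otimes L^d[-1]\to TY$ with cone of weight at most $d-1$.

Put $\cF=\ev^*TM$, $\cG=\pi_*\cF(-\Sigma_0)$, and $\cA=\pi_*T_{\cU/Y}(-\Sigma_0)$. By (R1) and (R3), there are exact sequences of vector bundles
\begin{gather*}
0\to\cA\to\cG\to TY\to0,\qquad 0\to L\to\cA\to\cO\to0,\\
0\to\cG\to\pi_*\cF\to\cO^m\to0,\qquad 0\to\cG\otimes L^{-1}\to\pi_*\cF\to F\to0 .
\end{gather*}
The last two come from restricting $\cF$ to $\Sigma_0$ and to $\Sigma_\infty$. They use the global generation of $\cF$ on the fibers and the relation $\Sigma_\infty\sim\Sigma_0+\pi^*L$.

By Kodaira vanishing, $H^2(\cA\otimes L^{-d})=0$. So $\beta_0$ lifts to a morphism into $\cG$, whose cone is an extension of $\cA$ and the cone of $\beta_0$. This cone has weight at most $d-1$, and all the shifts occurring in it satisfy $|s|\le1$. Consequently $\cG\otimes L^{-1}[1]$ has weight at most $d-1$. Composing the lift with $\cG\to\pi_*\cF\to F$, whose two factors have cones $\cO^m$ and $\cG\otimes L^{-1}[1]$, we obtain $\beta$.

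Now twist $\beta$ by $L^{-d}$ and take the $n$-th tensor power. The cone of
\begin{equation*}
W^{\otimes n}\otimes\cO[-n]\to(F\otimes L^{-d})^{\otimes n}
\end{equation*}
is an iterated extension of objects $L^{-j}[s]$ with $j\ge1$ and $|s|\le2n$. Since $3n<p$, Kodaira vanishing shows that it has no hypercohomology in degrees $n-1$ and $n$. Hence the cup product gives an isomorphism
\begin{equation*}
W^{\otimes n}\to H^n\big(Y,(F\otimes L^{-d})^{\otimes n}\big).
\end{equation*}
The classes being multiplied have degree one, so this map is equivariant for the symmetric group up to the sign character. It follows that $H^n(Y,\cE)\cong\Sch_{\lambda'}W$, where $\lambda'$ is the transposed partition. As $\lambda'$ has $k\le\dim W$ parts, this space is nonzero.
\end{proof}

\begin{lemma}\label{lemma vanishing}
$H^n(Y,\cE)=0$.
\end{lemma}

\begin{proof}
Give $F$ the pulled-back metric, and give $L$ the metric induced by $L^{p+2}=\det F$. Fix a K\"ahler form $\omega_0$ on $Y$, and equip $Y$ with the K\"ahler form $\phi^*\omega+\eta\omega_0$, where $\eta>0$ is small. At any point, choose a unitary frame $\zeta_1,\dots,\zeta_p$ that diagonalizes $\phi^*\omega$. The vectors $v_i=d\phi(\zeta_i)$ are orthogonal and have length at most one. By Lemma \ref{lemma rank} and compactness, we can fix $\eta$ so that $\sum|v_i|^2\ge p-4$ everywhere. Thus
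\begin{equation}\label{eq sum v}
\sum_i|v_i|^2=m+O(1).
\end{equation}

Let $\Theta$ be the curvature of $\cE$, and write $\iota_i$ for contraction with $\bar\zeta_i$. By the Bochner--Kodaira--Nakano identity \cite[Chapter VII]{Demailly}, it suffices to prove that
\begin{equation}\label{eq BKN}
\sum_{i,j}\langle\Theta_{i\bar j}\iota_i\psi,\iota_j\psi\rangle-\sum_i\langle\Theta_{i\bar i}\psi,\psi\rangle>0
\end{equation}
for every $\cE$-valued $(0,n)$-form $\psi$ of norm one at a point. Here
\begin{equation*}
\Theta_{i\bar j}=\rho\big(R(v_i,\bar v_j)\big)-\frac{dn}{p+2}\Ric(v_i,\bar v_j),
\end{equation*}
where $\rho$ is the action of $\operatorname{End}F$ on $\Sch_\lambda F$. Every entry of every weight of $\Sch_\lambda$ lies in $[0,k]$. So for Hermitian $A$,
\begin{equation}\label{eq rho}
\|\rho(A)\|\le k\|A\|_1 .
\end{equation}

\emph{The second sum.} By \eqref{eq partial trace}, \eqref{eq sum v}, and \eqref{eq rho},
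\begin{equation*}
\sum_i\rho\big(R(v_i,\bar v_i)\big)\le t\Big(\frac{nm}2+k\|D\|_1+O(1)\Big).
\end{equation*}
By \eqref{eq Ricci} and \eqref{eq sum v}, $\frac1{p+2}\sum_i\Ric(v_i,\bar v_i)=t(\frac m2+O(1))$. Using \eqref{eq kd}, we get
\begin{equation}\label{eq second sum}
-\sum_i\langle\Theta_{i\bar i}\psi,\psi\rangle\ge t\big(am-k\|D\|_1-O(1)\big).
\end{equation}

\emph{The first sum.} By \eqref{eq Ricci}, the Ricci term contributes $O(1)t$. For the other term, embed $\Sch_\lambda F$ in $(S^kF)^{\otimes a}$. View each factor as a space of polynomials with the Fock inner product, and let $\partial^{(s)}_l$ be differentiation with respect to $Z_l$ in the $s$-th factor. Then
\begin{equation*}
\rho(A)=\sum_{s=1}^a\sum_{l,l'}\langle AZ_l,Z_{l'}\rangle\,(\partial^{(s)}_{l'})^*\partial^{(s)}_l .
\end{equation*}
For $h\in S^2V$, define
\begin{equation*}
b_{s,h}=\sum_{i,l}M_{il}\,\iota_i\,\partial_l^{(s)},\qquad M_{il}=\sum_jv_i^j\,\overline{h^{jl}} .
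\end{equation*}
By \eqref{eq spectral},
\begin{equation}\label{eq squares}
\sum_{i,j}\big\langle\rho\big(R(v_i,\bar v_j)\big)\iota_i\psi,\iota_j\psi\big\rangle=\sum_\gamma\sigma_\gamma\sum_{s=1}^a|b_{s,h_\gamma}\psi|^2 .
\end{equation}

Let $|h|=1$. The singular values $\mu_l$ of the matrix $(M_{il})$ satisfy $\sum\mu_l^2\le1$. After unitary changes of bases, $b_{s,h}=\sum_l\mu_l\,\iota_l\,\partial_l^{(s)}$. We have $\iota_l\iota_{l'}^*+\iota_{l'}^*\iota_l=\delta_{ll'}$ and $\partial_l\partial_{l'}^*-\partial_{l'}^*\partial_l=\delta_{ll'}$, so the cross terms cancel in the anticommutator:
\begin{equation*}
b_{s,h}^*b_{s,h}\le b_{s,h}^*b_{s,h}+b_{s,h}b_{s,h}^*=\sum_l\mu_l^2\big(\iota_l\iota_l^*+(\partial^{(s)}_l)^*\partial^{(s)}_l\big).
\end{equation*}
Summing over $s$ and using \eqref{eq rho}, we find
\begin{equation*}
\sum_s|b_{s,h}\psi|^2\le a+\big\langle\rho(\operatorname{diag}(\mu_l^2))\psi,\psi\big\rangle\le a+k .
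\end{equation*}
The negative eigenvalues of $\cC$ have sum at least $-t\|D\|_1$. So \eqref{eq squares} is at least $-(a+k)t\|D\|_1$.

Adding \eqref{eq second sum}, we see that the left side of \eqref{eq BKN} is at least
\begin{equation*}
t\big(am-(a+4)(1-\eps)m-O(1)\big)\ge t\big((a\eps-4)m-O(1)\big).
\end{equation*}
This is positive, because $a\eps\ge5$.
\end{proof}

\section{The Fano Index}

We now know that $q\le c\le1$. Thus $Y$ is $\CP^p$ or $\Q^p$ with $p\ge m-2$, and $\phi:Y\to M$ is a holomorphic immersion by Lemma \ref{lemma rank}. It remains to pass from the degree of a curve to the divisibility of $K_M$. For this we adapt the Morse-theoretic proof of the Lefschetz theorem in \cite{SW98} and \cite{Wilking03}.

\begin{proposition}\label{prop Lefschetz}
The map $\phi$ is an embedding, and $\pi_2(Y)\to\pi_2(M)$ is surjective.
\end{proposition}

\begin{proof}
Let $\Omega$ be the space of triples $(y_0,\gamma,y_1)$, where $\gamma$ is a path in $M$ from $\phi(y_0)$ to $\phi(y_1)$. It is connected, since $M$ is simply connected. The critical points of the energy on $\Omega$ with positive energy are the nonconstant geodesics that meet $\phi$ orthogonally at both ends. We claim that each of them has index at least two.

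Consider the parallel fields $X$ along such a geodesic $\gamma$ that are tangent to $Y$ at both ends. They are orthogonal to $\gamma'$ and $J\gamma'$, and they form a complex vector space of dimension at least $2p-(m-1)\ge m-3$. Let $I$ be the index form. As $\phi$ is holomorphic, the boundary terms of $I(X)$ and $I(JX)$ cancel, and
\begin{equation*}
I(X)+I(JX)=-\int_0^1R(\gamma',J\gamma',X,JX).
\end{equation*}
Identify real vectors isometrically with vectors of type $(1,0)$, and put $u=\gamma'/|\gamma'|$. The integrand is then
\begin{equation*}
\tfrac12|\gamma'|^2\,t\,\big(|X|^2+\langle D(u\cdot X),u\cdot X\rangle\big).
\end{equation*}
So the integral is a positive multiple of $|X|^2+\langle AX,X\rangle$, where $A$ is Hermitian and $\|A\|_1\le(1-\eps)m$. At most $(1-\eps)m$ eigenvalues of $A$ are $\le-1$. Hence $I(X)+I(JX)$ is negative definite on a complex subspace $P$ of dimension at least $\eps m-3\ge2$. If $I\ge0$ on a real subspace $P'\subset P$, then $P'\cap JP'=0$. Therefore $I$ has index at least $\dim_\C P$, which proves the claim.

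Let $\Omega_\eta$ be the set of triples of energy less than $\eta$. By Morse theory (see \cite[\S22]{Milnor63} for the treatment of degenerate critical points), the pair $(\Omega,\Omega_\eta)$ is $1$-connected for every $\eta>0$. In particular, every $\Omega_\eta$ is connected. It follows that the compact set $\{(y_0,y_1):\phi(y_0)=\phi(y_1)\}$ is connected. Since $\phi$ is an immersion, the diagonal is open and closed in this set. So $\phi$ is injective, and hence an embedding.

For small $\eta$, the space $\Omega_\eta$ can now be deformed in $\Omega$ into the constant paths, keeping the latter fixed. Thus $\pi_1(\Omega,Y)=0$. The fibration $\Omega\to Y$, $(y_0,\gamma,y_1)\mapsto y_0$, has the constant paths as a section, and its fiber is the homotopy fiber of $\phi$. Hence $\pi_2(M,Y)\cong\pi_1(\Omega,Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Calabi}]
We may assume $\eps<1$. The group $H_2(Y,\Z)$ is generated by a line $\ell$. By Proposition \ref{prop Lefschetz} and the Hurewicz theorem, $\phi_*\ell$ generates $H_2(M,\Z)$. Since $\det F=L^{p+2}$, the anticanonical degree of $\phi_*\ell$ is $p+2=m+1-q\ge m$. So $-K_M$ is the $m$-th or the $(m+1)$-st power of an ample line bundle. By part (1) of Theorem \ref{thm coindex}, $M$ is $\Q^m$ or $\CP^m$.
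\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We may assume $\eps<1$. By Lemma \ref{lemma pinching}, the metric is strongly $\frac\eps2$-pinched, with the continuous function $t=\lambda_{\lfloor\alpha\rfloor+1}$. By Proposition \ref{prop Hodge}, $h^{1,1}=h^{2,2}=1$. Now apply Theorem \ref{thm Calabi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm main}, only $\CP^m$ and $\Q^m$ can occur. The Fubini--Study metric has $D=0$ and $\nu=0$, so $\CP^m$ occurs for every $b>0$.

The symmetric metric on $\Q^m$ has $\cK\ge0$, and $D$ is $-\frac m2$ times a projection of rank one \cite{CV60}. By Lemma \ref{lemma pinching}, its curvature operator of the second kind is $\alpha$-positive for all $\alpha>\frac32(m^2-1)+\frac{m+1}2$. So $\Q^m$ occurs when $b>\frac12$.

If $b<\frac12$, then Lemma \ref{lemma pinching} gives $\eps$-pinching for some $\eps>\frac12$ that depends only on $b$. Proposition \ref{prop Chern} then gives $\delta<1$. On the other hand, if $h$ is the hyperplane class of $\Q^m$, then $c_1=mh$ and $2\ch_2=(m-2)h^2$. So the quadric has $\delta=(m+1)(m+2)/m^2>1$, and it does not occur.
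\end{proof}

\begin{thebibliography}{BNPSW}

\bibitem[AC12]{AC12} C. Araujo and A.-M. Castravet, \emph{Polarized minimal families of rational curves and higher Fano manifolds}, Amer. J. Math. 134 (2012).

\bibitem[BK78]{BK78} J.-P. Bourguignon and H. Karcher, \emph{Curvature operators: pinching estimates and geometric examples}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem[BNPSW]{BNPSW} K. Broder, J. Nienhaus, P. Petersen, J. Stanfield, and M. Wink, \emph{Vanishing theorems for Hodge numbers and the Calabi curvature operator}, arXiv:2503.06870.

\bibitem[CV60]{CV60} E. Calabi and E. Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. 71 (1960).

\bibitem[CGT23]{CGT23} X. Cao, M. Gursky, and H. Tran, \emph{Curvature of the second kind and a conjecture of Nishikawa}, Comment. Math. Helv. 98 (2023).

\bibitem[Che07]{Chen07} X. X. Chen, \emph{On K\"ahler manifolds with positive orthogonal bisectional curvature}, Adv. Math. 215 (2007).

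\bibitem[CS95]{CS95} K. Cho and E. Sato, \emph{Smooth projective varieties with the ample vector bundle $\bigwedge^2T_X$ in any characteristic}, J. Math. Kyoto Univ. 35 (1995).

\bibitem[dJS07]{dJS07} A. J. de Jong and J. Starr, \emph{Higher Fano manifolds and rational surfaces}, Duke Math. J. 139 (2007).

\bibitem[Dem12]{Demailly} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, 2012.

\bibitem[ELN+26]{EHLNPSW} H. M. El-Hasan, X. Li, J. Nienhaus, P. Petersen, J. Stanfield, and M. Wink, \emph{A characterization of complex projective space via the Calabi curvature operator}, arXiv:2608.23778.

\bibitem[Fra61]{Frankel61} T. Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math. 11 (1961).

\bibitem[Fuj90]{Fujita90} T. Fujita, \emph{Classification Theories of Polarized Varieties}, Cambridge University Press, 1990.

\bibitem[GZ10]{GZ10} H. Gu and Z. Zhang, \emph{An extension of Mok's theorem on the generalized Frankel conjecture}, Sci. China Math. 53 (2010).

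\bibitem[HM04]{HM04} J.-M. Hwang and N. Mok, \emph{Birationality of the tangent map for minimal rational curves}, Asian J. Math. 8 (2004).

\bibitem[Keb02]{Kebekus02} S. Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom. 11 (2002).

\bibitem[KO73]{KO73} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).

\bibitem[Kol96]{Kollar96} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem[Li23]{Li23} X. Li, \emph{K\"ahler manifolds and the curvature operator of the second kind}, Math. Z. 303 (2023), arXiv:2208.14505.

\bibitem[Li24]{Li24} X. Li, \emph{Manifolds with nonnegative curvature operator of the second kind}, Commun. Contemp. Math. 26 (2024).

\bibitem[Mil63]{Milnor63} J. Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem[Mor79]{Mori79} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979).

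\bibitem[Muk89]{Mukai89} S. Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989).

\bibitem[NWZ21]{NWZ21} L. Ni, Q. Wang, and F. Zheng, \emph{Manifolds with positive orthogonal Ricci curvature}, Amer. J. Math. 143 (2021).

\bibitem[NPW23]{NPW23} J. Nienhaus, P. Petersen, and M. Wink, \emph{Betti numbers and the curvature operator of the second kind}, J. Lond. Math. Soc. 108 (2023).

\bibitem[Nis86]{Nishikawa86} S. Nishikawa, \emph{On deformation of Riemannian metrics and manifolds with positive curvature operator}, Lecture Notes in Math. 1201, Springer, 1986.

\bibitem[OT80]{OT80} K. Ogiue and S. Tachibana, \emph{Kaehler manifolds of positive curvature operator}, Proc. Amer. Math. Soc. 78 (1980).

\bibitem[SW98]{SW98} R. Schoen and J. Wolfson, \emph{Theorems of Barth--Lefschetz type and Morse theory on the space of paths}, Math. Z. 229 (1998).

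\bibitem[SY80]{SY80} Y.-T. Siu and S.-T. Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. 59 (1980).

\bibitem[Wil03]{Wilking03} B. Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. 191 (2003).

\end{thebibliography}

\end{document}
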